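\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf 1}
\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}

\title[Quasi-potentials for conservation laws in any dimension]
{Quasi-potentials for scalar conservation laws with Lipschitz flux in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the quasi-potential of the entropy cost of weak solutions to a
scalar conservation law with Lipschitz flux, in any space dimension. We
prove that it equals the integral of the Einstein entropy, for every
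mass and on every flat torus, if and only if the flux is genuinely
nonlinear. In dimension one, the identity holds at a given mass if and
only if the flux is not affine near that mass. For the viscous cost it
always holds.
\end{abstract}
\maketitle

\section{Introduction}
Given a Lipschitz map $f=(f_1,\dots,f_d)$, we are concerned with the
conservation law
\begin{equation}\label{e:cl}
u_t+\dv f(u)=0
\end{equation}
for a scalar unknown $u(t,x)$, with $x$ in the torus
$\bb T^d=\bb R^d/\bb Z^d$. The Cauchy problem may have many weak
solutions. Exactly one of them, the Kruzhkov solution, dissipates every
convex entropy \cite{Kr}. It is the one selected, as $\eps\downarrow0$, by
\begin{equation}\label{e:visc}
u_t+\dv f(u)=\frac\eps2\dv\big(D(u)\nabla u\big).
\end{equation}

The other weak solutions describe rare fluctuations. Jensen and Varadhan
\cite{J,V} proposed the positive part of an entropy production, denoted
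by $H^{JV}$, as the large deviations rate functional of the totally
asymmetric exclusion process; see \cite{QT} for the large deviations
principle on the line. For a general flux, a general diffusion
coefficient $D$ and a general mobility $\sigma$, a related functional $H$
was introduced in \cite{BBMN,M}. It is the candidate $\Gamma$-limit of
the quadratic cost $H_\eps$ of violating \eqref{e:visc}. Its
multidimensional version is studied in \cite{BM,BBC}.

The quasi-potential of such a functional is the least cost of reaching a
profile $u_f$ from a constant $m$, in a finite but arbitrary time. By the
Freidlin--Wentzell theory \cite{FW}, it is expected to govern the
fluctuations of the invariant measure. The natural guess for its value is
$\int h_m(u_f)\,dx$, where the \emph{Einstein entropy} $h_m$ solves
$\sigma h_m''=D$.

Bellettini, Caselli and Mariani \cite[Theorem 3.1]{BCM} confirmed this
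guess for $d=1$, under the following assumptions. For $H_\eps$, the
mobility vanishes more slowly than quadratically at the extreme
densities. For $H$, the flux is $C^2$, it is affine on no interval, and
$f''$ has finitely many zeros near $m$. For $H^{JV}$, in addition, $h_m$
is $C^2$ up to the extreme densities. One-dimensional problems with
boundary data are treated in \cite{Ba,BDGJL}. In higher dimension, the
viscous quasi-potential of weakly asymmetric lattice gases is computed in
\cite{BFG}. The inviscid one is discussed in \cite[Section 2.3]{BBC},
where the limit $\eps\downarrow0$ is formally exchanged with the infimum
over paths. We know of no rigorous computation of the inviscid
quasi-potential for $d\ge2$.

In this paper we work in any dimension, and $f$ is only Lipschitz. For
$H_\eps$ we prove the formula with no condition on the degeneracy of
$\sigma$. For $H$ and $d=1$, we prove that it holds at $m$ exactly when
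$f$ is not affine in a neighborhood of $m$. For $H$ and $d\ge2$, we prove
it when $f$ is genuinely nonlinear near $m$, which means that no function
$\xi\cdot f$ with $\xi\ne0$ is affine on an interval there. As a
consequence, genuine nonlinearity is necessary and sufficient for the
formula to hold for all $m$ on all flat tori. For $H^{JV}$ the only
further requirement is that $h_m$ be finite, which covers the entropy of
the exclusion process. See Theorem~\ref{t:main} and
Corollary~\ref{c:iff}.

As in \cite{BCM}, time reversal reduces the problem to a question of
exact controllability: a profile close to $m$ must be driven exactly to
$m$, in finite time, by a weak solution which produces little entropy.
The front tracking construction of \cite{BCM} is one-dimensional, and it
starts from a profile uniformly close to $m$. Under our assumptions we
only have closeness in $L_1$. We collect the whole perturbation in a thin
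layer around a planar shock, and then flatten the shock in infinitely
many steps, whose durations and costs are summable.

\section{Preliminaries}
Let $U$ be the set of measurable functions $\bb T^d\to[-1,1]$ with the
weak topology, and let $\mc X_T=C([0,T];U)$. Throughout the paper
$f:[-1,1]\to\bb R^d$ is Lipschitz, with constant $L>0$. The functions
$D$ and $\sigma$ are continuous on $[-1,1]$, with $D>0$ on $[-1,1]$ and
$\sigma>0$ on $(-1,1)$. For $d=1$ these are the standing assumptions of
\cite{BCM}, and the functionals below are those considered there.

We write $x=(x_1,x')$ and $z=(t,x)$. The symbols $\nabla,\dv$ refer to
$x$, the symbols $\nabla',\dv'$ to $x'$, and $\nabla_z,\Dv$ to $z$. The
total variation of a measure $\mu$ is $\|\mu\|$. Intervals are understood
to have nonempty interior.

\subsection{The functional $H_\eps$}
For $u\in\mc X_T$ with $\nabla u\in L_2$, set
\begin{gather*}
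\ell_u(\varphi)=\int\Big[-u\varphi_t-f(u)\cdot\nabla\varphi
+\frac\eps2D(u)\nabla u\cdot\nabla\varphi\Big]dz,\\
H_{\eps;T}(u)=\eps^{-1}\sup_{\varphi\in C_c^\infty((0,T)\times\bb T^d)}
\Big\{\ell_u(\varphi)-\frac12\int\sigma(u)|\nabla\varphi|^2dz\Big\}.
\end{gather*}
For all other $u$ set $H_{\eps;T}(u)=+\infty$.

\subsection{Entropy-measure solutions}
Let $\ff(v)=(v,f(v))\in\bb R^{1+d}$, and
\[
Q^+(u,v)=\ff(u\vee v)-\ff(v),\qquad Q^-(u,v)=\ff(v)-\ff(u\wedge v).
\]
These are the entropy--entropy flux pairs of $(u-v)^\pm$. If $u$ is a
weak solution to \eqref{e:cl}, its entropy production at level $v$ is the
distribution
\[
\varrho_u(v)=\Dv Q^+(u,v)=\Dv Q^-(u,v).
\]
The production of a $C^2$ entropy $\eta$ is then
$\int\eta''(v)\varrho_u(v)\,dv$. A weak solution $u\in\mc X_T$ is an
\emph{entropy-measure solution}, written $u\in\mc E_T$, if the
$\varrho_u(v)$ are measures on $(0,T)\times\bb T^d$ with
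$\sup_v\|\varrho_u(v)\|<\infty$.

We use the following case of Panov's trace theorem, which needs no
nonlinearity of $f$.

\begin{theorem}[\cite{Pa07}]\label{t:trace}
Let $u$ be a bounded weak solution on $(0,T)\times\bb R^d$ such that each
$\varrho_u(v)$ is a measure with finite variation on bounded sets. Then
$t\mapsto u(t)$ has one-sided essential limits in $L_{1,\rm loc}$ at
every point of $[0,T]$.
\end{theorem}

A weakly continuous solution of this kind is therefore strongly
continuous. In particular $\mc E_T\subset C([0,T];L_1(\bb T^d))$, and for
$u\in\mc E_T$ and $\varphi\in C^\infty([0,T]\times\bb T^d)$
\begin{equation}\label{e:green}
\int\varphi\,d\varrho_u(v)=\Big[\int(u-v)^\pm\varphi\,dx\Big]_{t=0}^{t=T}
-\int Q^\pm(u,v)\cdot\nabla_z\varphi\,dz .
\end{equation}

We also need Kruzhkov's theory \cite{Kr,KR03} for fluxes
$A(z,v)=f(v)+\sum_i\theta_i(z)g_i(v)$. Here the sum is finite, the
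$\theta_i$ are smooth with bounded derivatives, and the $g_i$ are
Lipschitz and vanish at $\pm1$. Define $Q_A^\pm$ as $Q^\pm$, with
$A(z,\cdot)$ in place of $f$. The Kruzhkov solution to
$u_t+\dv[A(z,u)]=0$ is continuous in time with values in
$L_{1,\rm loc}$, and it satisfies
\begin{equation}\label{e:kr}
\Dv Q_A^\pm(u,v)\le\mp\id_{\{\pm(u-v)>0\}}\sum_i\nabla\theta_i\cdot g_i(v).
\end{equation}
The solution map preserves order and contracts $L_1$ distances. If $A$
does not depend on $t$ and $u(0)$ is smooth, then $t\mapsto u(t)$ is
Lipschitz in $L_1$, with constant $\|\dv[A(x,u(0))]\|_{L_1}$. For $A=f$
we also use the local form of the contraction, in cones of slope $L$.

\subsection{The entropy cost}
We set
\[
H_T(u)=\int_{-1}^1\frac{D(v)}{\sigma(v)}\,\|\varrho_u^+(v)\|\,dv
\quad\text{if }u\in\mc E_T,\qquad H_T(u)=+\infty\quad\text{otherwise}.
\]
For $m\in(-1,1)$, the Einstein entropy $h_m$ is determined by
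$\sigma h_m''=D$ in $(-1,1)$ and $h_m(m)=h_m'(m)=0$. It is extended by
continuity to a map $[-1,1]\to[0,+\infty]$.

\subsection{The Jensen and Varadhan functional}
Suppose that $h_m(\pm1)<\infty$, a condition which does not depend on
$m$. Then $q_m(u)=\int_m^uh_m'f'\,dv$ is bounded. For a weak solution
$u\in\mc X_T$ we set
\[
H_T^{JV}(u)=\sup_{\varphi}\Big\{\Big[\int h_m(u)\varphi\,dx\Big]_{t=0}^{t=T}
-\int\big(h_m(u)\varphi_t+q_m(u)\cdot\nabla\varphi\big)dz\Big\},
\]
where $\varphi$ ranges over $C^\infty([0,T]\times\bb T^d;[0,1])$. For all
other $u$ we set $H_T^{JV}(u)=+\infty$.

\section{Quasi-potentials}
For $m\in(-1,1)$ and $u_f\in U$, let
\[
V(m,u_f)=\inf\big\{H_T(u):\ T>0,\ u\in\mc X_T,\ u(0)\equiv m,\ u(T)=u_f\big\}.
\]
Define $V_\eps$ and $V^{JV}$ in the same way from $H_{\eps;T}$ and
$H_T^{JV}$, and let
\[
W_m(u_f)=\begin{cases}
\int_{\bb T^d}h_m(u_f)\,dx&\text{if }\int_{\bb T^d}u_f\,dx=m,\\
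+\infty&\text{otherwise.}\end{cases}
\]
We call $f$ \emph{genuinely nonlinear} on an interval $I$ if there is no
$\xi\in\bb R^d\setminus\{0\}$ such that $\xi\cdot f$ is affine on a
subinterval of $I$. Our hypothesis is the following.
\begin{itemize}
\item[(H$_m$)] If $d=1$, $f$ is not affine in any neighborhood of $m$. If
$d\ge2$, $f$ is genuinely nonlinear on some open interval
$I\subset(-1,1)$ containing $m$.
\end{itemize}

\begin{theorem}\label{t:main}
Let $d\ge1$ and $m\in(-1,1)$.
\begin{itemize}
\item[(i)] $V_\eps(m,\cdot)=W_m$ on $U$, for every $\eps>0$.
\item[(ii)] If {\rm(H$_m$)} holds, then $V(m,\cdot)=W_m$ on $U$.
\item[(iii)] If {\rm(H$_m$)} holds and $h_m(\pm1)<\infty$, then
$V^{JV}(m,\cdot)=W_m$ on $U$.
\item[(iv)] Suppose that $k\cdot f$ is affine in a neighborhood of $m$
for some $k\in\bb Z^d\setminus\{0\}$, or that $\xi\cdot f$ is affine on
$[-1,1]$ for some $\xi\in\bb R^d\setminus\{0\}$. Then
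$V(m,u_f)>W_m(u_f)$ for some continuous $u_f$.
\end{itemize}
\end{theorem}

The same definitions make sense on any flat torus $\bb R^d/B\bb Z^d$,
with $B$ an invertible matrix.

\begin{corollary}\label{c:iff}
\begin{itemize}
\item[(a)] For $d=1$ and a given $m$, the identity $V(m,\cdot)=W_m$ holds
if and only if $f$ is not affine in any neighborhood of $m$.
\item[(b)] For $d\ge1$, the identity holds for every $m$ and on every
flat torus if and only if $f$ is genuinely nonlinear on $[-1,1]$.
\item[(c)] For $f$ real analytic, a given $m$ and a given flat torus, the
identity holds if and only if $1,v,f_1(v),\dots,f_d(v)$ are linearly
independent.
\end{itemize}
\end{corollary}
\begin{proof}
A linear change of variables maps $\bb R^d/B\bb Z^d$ to $\bb T^d$. It
replaces $f$ by $B^{-1}f$, and multiplies $H_T$ and $W_m$ by the same
factor. Given $\xi\ne0$, one can choose $B$ so that $\xi\cdot f$ is the
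first component of $B^{-1}f$. The three statements now follow from (ii)
and (iv).
\end{proof}

One case remains open. When $d\ge2$ and both $m$ and the torus are fixed,
there are non-analytic fluxes covered by neither (ii) nor (iv). We do not
know whether the two obstructions in (iv) are the only ones.

Paths of finite cost conserve mass, so in the proofs we may assume
$\int u_f\,dx=m$. Adding an affine map to $f$ amounts to passing to a
uniformly moving frame. By translation invariance, this changes neither
the cost of a path nor $V$.

\begin{remark}\label{r:add}
Let $u\in C([0,T];L_1(\bb T^d))$, and let $0=t_0<t_1<\cdots$ be a finite
or infinite sequence with supremum $T$. Suppose that the restriction
$u^n$ of $u$ to $[t_{n},t_{n+1}]$ is a weak solution, that each
$\varrho_{u^n}(v)$ is a measure, and that
$\sup_v\sum_n\|\varrho^+_{u^n}(v)\|<\infty$. Then $u\in\mc E_T$, and
$H_T(u)$ is the sum of the costs of the $u^n$.
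\end{remark}
\begin{proof}
Sum \eqref{e:green} over $n$. The boundary terms telescope, by strong
continuity. The choice $\varphi\equiv1$ gives
$\sum_n\|\varrho^-_{u^n}(v)\|\le2+\sum_n\|\varrho^+_{u^n}(v)\|$. A general
$\varphi$ then gives $\varrho_u(v)=\sum_n\varrho_{u^n}(v)$.
\end{proof}

\section{Proof of Theorem~\ref{t:main} for $V_\eps$}
We use the path of \cite[Section 4]{BCM}. The condition on $\sigma$
disappears because we truncate the entropy, instead of approximating the
path. Let $\eta_n\in C^2([-1,1])$ be given by $\eta_n''=h_m''\wedge n$
and $\eta_n(m)=\eta_n'(m)=0$. Then $\eta_n\uparrow h_m$. Part (i) follows
from the next two lemmas.

\begin{lemma}\label{l:lowe}
If $u\in\mc X_T$ joins $m$ to $u_f$, then $H_{\eps;T}(u)\ge W_m(u_f)$.
\end{lemma}

\begin{lemma}\label{l:upe}
If $W_m(u_f)<\infty$, then $V_\eps(m,u_f)\le W_m(u_f)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:lowe}]
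Assume that the cost is finite. Since $\sigma$ is bounded,
$u_t\in L_2(0,T;H^{-1})$. Hence the supremum defining $H_{\eps;T}$ may be
taken over $L_2(0,T;H^1)$. Choose $\varphi=\eps\eta_n'(u)$. The term
containing $f$ is the integral of a divergence, so the chain rule gives
\[
H_{\eps;T}(u)\ge\int\eta_n(u_f)\,dx+\frac\eps2\int\eta_n''(u)
\big[D(u)-\sigma(u)\eta_n''(u)\big]|\nabla u|^2dz .
\]
The last integral is nonnegative. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:upe}]
If $\ell_u(\varphi)=\int E\cdot\nabla\varphi\,dz$ for a field $E$, then
\begin{equation}\label{e:quad}
H_{\eps;T}(u)\le\frac1{2\eps}\int\frac{|E|^2}{\sigma(u)}\,dz ,
\end{equation}
with $0/0=0$. Let $w$ be a weak solution to \eqref{e:visc} with values in
$[-1,1]$, with $\nabla w\in L_2$, and with $w(0,x)=u_f(-x)$. Test the
equation with $\eta_n'(w)$ and let $n\to\infty$. Since $\nabla w=0$ a.e.\
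on $\{|w|=1\}$, we get
\begin{equation}\label{e:diss}
\frac\eps2\int_0^\infty\!\!\int\frac{D(w)^2}{\sigma(w)}|\nabla w|^2dx\,dt
\le W_m(u_f).
\end{equation}
By the Poincar\'e inequality, $w-m\in L_2(0,\infty;H^1)$. Moreover $w-m$
solves a linear, uniformly parabolic equation in divergence form, with
drift $(f(w)-f(m))/(w-m)$ bounded by $L$. The local maximum estimate
\cite[Chapter III, \S8]{LSU} gives
\[
\|w(t+1)-m\|_{L_\infty}\le C\|w-m\|_{L_2((t,t+1)\times\bb T^d)} .
\]
So we can choose $T$ such that $e(x)=w(T,-x)-m$ is as small as we like in
$H^1\cap L_\infty$.

Set $u=m+te$ for $t\le1$, and $u(t,x)=w(T+1-t,-x)$ for $1\le t\le T+1$.
On the first interval we may take
\[
E=-\nabla\Delta^{-1}e-f(u)+f(m)+\tfrac\eps2D(u)\nabla u .
\]
This contributes at most $C\|e\|_{H^1}^2$ to \eqref{e:quad}. On the
second interval we may take $E=\eps D(u)\nabla u$, which contributes at
most $W_m(u_f)$ by \eqref{e:diss}.
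\end{proof}

\section{Proof of Theorem~\ref{t:main} for $V$ and $V^{JV}$}
Write $Pu(x)=u(-x)$ and $P^Tu(t,x)=u(T-t,-x)$. The first lemma is the
reversal identity in the proof of \cite[Lemma 5.1]{BCM}.

\begin{lemma}\label{l:rev}
The map $P^T$ preserves $\mc E_T$. If $u\in\mc E_T$ joins $m$ to $u_f$,
then
\[
H_T(u)=H_T(P^Tu)+W_m(u_f).
\]
\end{lemma}
\begin{proof}
The measure $\varrho_{P^Tu}(v)$ is the reflection of $-\varrho_u(v)$. Use
\eqref{e:green} with $\varphi\equiv1$, taking the upper sign for $v>m$
and the lower sign for $v<m$. This gives
\[
\|\varrho_u^+(v)\|=\|\varrho^+_{P^Tu}(v)\|+\int(u_f-v)^\pm dx .
\]
Multiply by $h_m''(v)$ and integrate.
\end{proof}

The next lemma is the core of the paper. We first show how it implies
(ii), and prove it afterwards.

\begin{lemma}\label{l:key}
Assume {\rm(H$_m$)}. For every $\gamma>0$ there is $\vartheta>0$ with the
following property. If $u_i\in U$ has mean $m$ and
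$\|u_i-m\|_{L_1}\le\vartheta$, then there are $T>0$ and $u\in\mc E_T$
with $u(0)=u_i$, $u(T)\equiv m$ and $H_T(u)\le\gamma$.
\end{lemma}

We need the decay theorem of Panov, proved for $C^2$ fluxes by Dafermos
\cite{Da}.

\begin{theorem}[\cite{Pa16}]\label{t:decay}
Suppose that there is no $k\in\bb Z^d\setminus\{0\}$ such that $k\cdot f$
is affine in a neighborhood of $m$. Then every Kruzhkov solution on
$\bb T^d$ with mean $m$ converges to $m$ in $L_1(\bb T^d)$ as
$t\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}-(ii)]
Lemma~\ref{l:rev} gives $V(m,\cdot)\ge W_m$. Conversely, follow the
Kruzhkov solution issued from $Pu_f$ until Lemma~\ref{l:key} applies, and
then follow the path given by that lemma. This joins $Pu_f$ to $m$ at
cost at most $\gamma$. By Lemma~\ref{l:rev}, the reversed path joins $m$
to $u_f$ at cost at most $W_m(u_f)+\gamma$.
\end{proof}

The plan for Lemma~\ref{l:key} is as follows. We choose states $a<m<b$
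close to $m$, and a frame in which $f(a)=f(b)=0$. We then block the flux
through the hyperplane $x_1=0$. This is cheap, and it separates the
profile into a layer close to $a$ and a layer close to $b$. An extinction
lemma shows that the profile becomes \emph{equal} to $a$ or $b$, except
near the entropic shock between the layers. For $d=1$ the remaining error
disappears by itself. For $d\ge2$ it need not, because there are
stationary shocks with Lipschitz, non-planar fronts (see \cite{Se}), and
we remove it by an iteration over scales. Finally, we return from the
layered profile to $m$ by time reversal.

\subsection{The two states}
\begin{lemma}\label{l:states}
Suppose that $f_1$ is not affine on $[m-\delta,m+\delta]\subset(-1,1)$.
Up to replacing $(x_1,f_1)$ by $(-x_1,-f_1)$ and subtracting an affine
map from $f$, there are $m-\delta\le a<m<b\le m+\delta$ and $c>0$ such
that
\begin{equation}\label{e:states}
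f(a)=f(b)=0,\qquad c\min\{v-a,b-v\}\le f_1(v)\le24c\delta\quad\text{on }[a,b].
\end{equation}
Moreover $f_1$ is differentiable at $a$ and $b$, and is constant on no
interval.
\end{lemma}
\begin{proof}
Let $\underline f\le f_1\le\overline f$ be the convex and concave
envelopes on $[m-\delta,m+\delta]$. Their difference is concave,
nonnegative and not identically zero, so it is at most twice its value at
the midpoint $m$. After the reflection, if needed, the number
$\Delta=f_1(m)-\underline f(m)$ is therefore positive and
$f_1-\underline f\le4\Delta$.

Let $(\alpha,\alpha')$ be the component of $\{f_1>\underline f\}$
containing $m$. On $[\alpha,\alpha']$ the function $\underline f$ is
affine, and it equals $f_1$ at the endpoints. Subtract from $f_1$ an
affine function which agrees with $\underline f$ at $m$ and is within
$\Delta/20$ of it on $[\alpha,\alpha']$. By avoiding countably many
slopes, we ensure that the new $f_1$ is constant on no interval. Now
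\[
f_1(m)=\Delta,\qquad f_1(\alpha),f_1(\alpha')\le\tfrac{\Delta}{20},\qquad
-\tfrac{\Delta}{20}\le f_1\le5\Delta\ \text{ on }[\alpha,\alpha'].
\]
Put $c=\Delta/(4\delta)$ and $G(v)=f_1(v)-c(v-m)$, and let
\[
S=\{p\in[\alpha,m):\ G\ge G(p)\text{ on }[p,m]\}.
\]
We have $G(\alpha)\le0.3\Delta$ and $G(m)=\Delta$. The last point of
$[\alpha,m]$ at which $G$ takes a given intermediate value lies in $S$,
so $|G(S)|\ge0.7\Delta$. For $p<p'$ in $S$ we have
$0\le G(p')-G(p)<f_1(p')-f_1(p)$. Hence $|f_1(S)|\ge0.7\Delta$.

Define $S'\subset(m,\alpha']$ symmetrically. Both $f_1(S)$ and $f_1(S')$
lie in $[-\Delta/20,\Delta]$, so their intersection has positive measure.
The points where $f_1$ is not differentiable have a null image. We can
thus choose points of differentiability $a\in S$ and $b\in S'$ with
$f_1(a)=f_1(b)$. Subtract this value from $f_1$, and subtract from the
other components of $f$ their chords over $[a,b]$.
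\end{proof}

Until the end of the proof of Lemma~\ref{l:key} we assume (H$_m$), and we
fix $\delta,a,b,c$ as in Lemma~\ref{l:states}, with
$[m-\delta,m+\delta]\subset I$ if $d\ge2$. Constants may depend on these
data.

Since $f_1'(a)\ge c$ and $f_1'(b)\le-c$, there are $a^-<a<a^+$ and
$b^-<b<b^+$ such that
\begin{equation}\label{e:speeds}
\frac{f_1(v)}{v-a}\ge\frac c2\ \text{ on }[a^-,a^+]\setminus\{a\},\qquad
\frac{f_1(v)}{v-b}\le-\frac c2\ \text{ on }[b^-,b^+]\setminus\{b\}.
\end{equation}
Necessarily $a^+<b$ and $b^->a$. If $d\ge2$, we take these four numbers
in $I$. If $d=1$, we require that each of $[a^-,a]$, $[a,a^+]$,
$[b^-,b]$, $[b,b^+]$ either reaches $\pm1$, or is an interval on which
$f$ is not affine. To achieve this, take the largest interval with the
given endpoint on which $f$ is affine, possibly a point, and enlarge it
slightly unless it reaches $\pm1$.

Let $\bar u(x)=a$ for $x_1<0$ and $\bar u(x)=b$ for $x_1>0$. By
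\eqref{e:states}, this is a stationary Kruzhkov solution on $\bb R^d$.

\begin{lemma}\label{l:1d}
Let $w$ be a Kruzhkov solution to $w_t+f_1(w)_x=0$ on $\bb R$ with values
in $[a,b]$. Suppose that $w(0,x)=a$ for $x<0$ and $w(0,x)=b$ for $x>1$.
Then $w(t,x)=\bar u(x-y)$ for $t\ge1/c$, where
$(b-a)y=\int_0^1(b-w(0,x))\,dx$.
\end{lemma}
\begin{proof}
The primitive $\phi=\int_{-\infty}^x(w-a)$ is the viscosity solution to
$\phi_t+f_1(a+\phi_x)=0$; see \cite{KR02}. Put $l=b-a$ and
$\phi_*=l(x-y)^+$. Then $\phi\ge\phi_*$. At time $0$, equality holds
outside $[0,1]$, and $\phi\le l\min\{x,1-y\}$ inside. Hence the function
\[
\bar\phi(t,x)=\max\big\{\phi_*(x),\ \tfrac l2(x+1-y-ct)\big\}
\]
dominates $\phi$ initially. It is convex, and its subgradients $(\tau,p)$
satisfy $0\le p\le l$ and $\tau\ge-c\min\{p,l-p\}$. By \eqref{e:states}
it is a supersolution, so $\phi\le\bar\phi$ at all times. Finally,
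$\bar\phi=\phi_*$ for $t\ge1/c$.
\end{proof}

\subsection{A Sobolev inequality}
Let $\beta=2$ if $d=1$, and $\beta=1+1/(d+1)$ if $d\ge2$. For $v\le v'$
put
\[
Z(u;v,v')=Q^+(u,v)-Q^+(u,v')=\ff\big((u\vee v)\wedge v'\big)-\ff(v).
\]
In the next lemma it is essential that $C_d$ does not depend on the
interval.

\begin{lemma}\label{l:ell}
Let $d\ge2$ and $[p,p']\subset I$. There are $p_0,\dots,p_d\in[p,p']$ and
kernels $K_0,\dots,K_d\in L_{\beta,\rm loc}(\bb R^{1+d})$ with the
following properties. The maps $Y\mapsto K_j*\Dv Y$ are bounded in
$L_\beta$. For every measurable $u$ and every bounded, compactly
supported $\psi\ge0$,
\[
\Big\|\psi\id_{\{u\ge p'\}}-\sum_jK_j*\Dv\big(\psi Z(u;p,p_j)\big)\Big\|_{L_\beta}
\le C_d\,\big\|\psi\id_{\{p<u<p'\}}\big\|_{L_\beta},
\]
where $C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
The vectors $\ff(v)-\ff(p)$, $v\in[p,p']$, span $\bb R^{1+d}$. As in
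Auerbach's lemma, choose the $p_j$ to maximize the absolute value of the
determinant of the vectors $\ff(p_j)-\ff(p)$. Use these vectors as the
coordinate basis $e_0,\dots,e_d$ of space-time. This multiplies both
sides of the inequality by the same factor. By Cramer's rule, all
coordinates of $\ff(v)-\ff(p)$ now lie in $[-1,1]$, for every
$v\in[p,p']$.

Let $\chi=\psi\id_{\{u\ge p'\}}$ and $G_j=\chi e_j-\psi Z(u;p,p_j)$. The
field $Z(u;p,p_j)$ equals $0$ for $u\le p$ and $e_j$ for $u\ge p'$. Hence
$|G_j|\le\sqrt{d+1}\,\psi\id_{\{p<u<p'\}}$. Let $K_j$ be the $j$-th
derivative of the fundamental solution of the Laplacian in these
coordinates. It is $O(|z|^{-d})$, and so it lies in $L_{\beta,\rm loc}$.
Since $\chi=\sum_jK_j*\partial_j\chi$, the function to be estimated is
$\sum_jK_j*\Dv G_j$. The Calder\'on--Zygmund inequality concludes the
proof.
\end{proof}

A first consequence is a case of Panov's compactness theorem
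\cite{Pa95,Pa16}.

\begin{lemma}\label{l:comp}
Let $d\ge2$, and let $u_n$ be functions with values in a compact interval
$J\subset I$, defined on an open subset of $\bb R^{1+d}$. Suppose that,
for every $v$, there are uniformly bounded fields $Y_n$ such that
$Q^+(u_n,v)-Y_n\to0$ in $L_{1,\rm loc}$ and $\Dv Y_n$ is locally bounded
in measures. Then $(u_n)$ is precompact in $L_{1,\rm loc}$.
\end{lemma}
\begin{proof}
Let $\psi$ be a smooth cutoff, and split $J$ into $N$ equal intervals
$[r_{i-1},r_i]$. Then $u_n$ is within $2/N$ of
$r_0+\frac{|J|}N\sum_i\id_{\{u_n\ge r_i\}}$. Apply Lemma~\ref{l:ell} to
each interval. Convolution with $K_j$ is compact from measures supported
in a fixed ball into $L_{\beta,\rm loc}$. Hence the terms containing the
kernels form precompact sequences. By H\"older's inequality, the
remainders add up to at most $2C_dN^{-1/\beta}\|\psi\|_{L_\beta}$ in
norm. Since $N$ is arbitrary, $(\psi u_n)$ is totally bounded.
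\end{proof}

\begin{lemma}\label{l:sob}
Suppose that $d\ge2$ and $[p,p']\subset I$, or that $d=1$ and $f$ is not
affine on $[p,p']$. For all $\eta,R>0$ there is $C$ with the following
property. If $\psi\ge0$ is bounded and supported in a ball of radius $R$,
and $\|\Dv(\psi Z(u;v,v'))\|\le M$ whenever $p\le v\le v'\le p'$, then
\[
\int_{\{u\ge p'\}}\psi^\beta dz\le\eta\int\psi^\beta(u-p)^+dz+CM^\beta .
\]
\end{lemma}
\begin{proof}
Let $d\ge2$, and split the upper half of $[p,p']$ into $N$ equal
intervals. One of them, say $[r,r']$, satisfies
\[
\int_{\{r<u<r'\}}\psi^\beta dz\le\frac2{N(p'-p)}\int\psi^\beta(u-p)^+dz .
\]
Apply Lemma~\ref{l:ell} to this interval. On the ball, the terms
containing the kernels have $L_\beta$ norm at most $C_{N,R}M$. It remains
to take $N$ large.

For $d=1$ we use an interaction functional in the manner of Bony
\cite{Bo}. Let $v$ maximize the distance between $f$ and its chord over
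$[p,p']$, and call this distance $\kappa>0$. Put $Y=\psi Z(u;p,v)$ and
$Y'=\psi Z(u;v,p')$. Their determinant does not change if the chord is
subtracted from $f$. After this subtraction, with $w=u\wedge p'$, it
equals
\[
\psi^2\id_{\{u>v\}}\big[(v-p)(f(w)-f(v))-f(v)(w-v)\big].
\]
It therefore has a constant sign, and its modulus is $\kappa(p'-p)\psi^2$
on $\{u\ge p'\}$.

Mollify $Y$ and $Y'$. Their time components $Y_0,Y_0'$ are nonnegative,
and have integral at most $M$ at each time. The derivative of
$\iint_{x<y}Y_0(t,x)Y_0'(t,y)\,dx\,dy$ equals $\int\det(Y,Y')\,dx$, up to
an error of at most $M\int(|\Dv Y|+|\Dv Y'|)\,dx$. Integrating in time
and removing the mollification, we get $|\int\det(Y,Y')\,dz|\le2M^2$.
This proves the claim, even with $\eta=0$.
\end{proof}

\subsection{Extinction of small perturbations}
For a function $w$ on $\bb R^d$, let
\[
\|w\|_*=\sup_{y\in\bb R^{d-1}}\int_{\bb R\times(y+[0,1]^{d-1})}|w|\,dx .
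\]
For $d=1$ this is the $L_1$ norm. Let $k:\bb R^d\to\{a,b\}$ be
measurable. We say that a Lipschitz function $s(t,x_1)$ is \emph{adapted
to $k$} if, almost everywhere,
\[
\partial_ts+\omega\,\partial_1s\le-\frac c4\qquad
\begin{cases}\text{for all }\omega\ge c/2&\text{where }k=a,\\
\text{for all }\omega\le-c/2&\text{where }k=b.\end{cases}
\]

The next lemma turns smallness in $L_1$ into exact vanishing. Silvestre
\cite{Si} obtained pointwise bounds for conservation laws by a De Giorgi
iteration on the levels, under a quantitative nonlinearity condition. We
keep the levels fixed and run a Moser iteration on a weight, so that no
such condition is needed.

\begin{lemma}\label{l:ext}
Let $s$ be adapted to $k$, and let $T>0$ and $\lambda\in(0,1)$. There is
$\vartheta>0$ with the following property. Let
$u\in C([0,T+1];L_{1,\rm loc}(\bb R^d))$ take values in $[-1,1]$, and put
$E=(u-k)^+$. Assume that
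\begin{itemize}
\item[(1)] $\Dv Q^+(u,k\vee v)\le0$ in $\{0<t<T+1,\ s>0\}$, for every $v$;
\item[(2)] $E(0)=0$ on $\{s(0,\cdot)>0\}$;
\item[(3)] $\|E(t)\id_{\{s>0\}}\|_*\le\vartheta$ for $t\le T+1$.
\end{itemize}
Then $E(T)=0$ a.e.\ on $\{s(T,\cdot)>\lambda\}$. The same holds with
$E=(u-k)^-$ and $Q^-(u,k\wedge v)$.
\end{lemma}
\begin{proof}
The two statements are symmetric, and we prove the first. Fix
$y\in\bb R^d$ and replace $s$ by
\[
\min\{s,\ 1+(L+1)(T-t)-|x-y|\}.
\]
Then $\Omega=\{t>0,\ s>0\}$ is bounded and lies in $\{t<T+1\}$. By time
continuity, it suffices to show that $E=0$ a.e.\ on
$\Omega\cap\{s>\lambda\}$. All constants below are independent of $y$ and
$u$. For $p\ge1$ put
\[
\psi_p=(e^{ps}-1)\id_\Omega,\qquad X(p)=\int_\Omega e^{ps}E\,dz .
\]

\emph{Step 1: Entropy estimates.} Write $Q_v=Q^+(u,k\vee v)$, so that
$|Q_v|\le(1+L)E$. By (1) and (2), in all of $\bb R^{1+d}$,
\[
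\Dv(\psi_pQ_v)\le p\,e^{ps}\id_\Omega\,Q_v\cdot\nabla_zs .
\]
The left side is the divergence of a compactly supported field, so its
integral is zero. Consequently
\begin{equation}\label{e:tv}
\|\Dv(\psi_pQ_v)\|\le CpX(p),\qquad
\int_\Omega e^{ps}Q^+(u,k)\cdot\nabla_zs\,dz\ge0 .
\end{equation}
Let $B=\Omega\cap\{u>k^+\}$, where $k^+$ is $a^+$ or $b^+$ according to
the value of $k$. On $\Omega\setminus B$, \eqref{e:speeds} and the choice
of $s$ give $Q^+(u,k)\cdot\nabla_zs\le-\min\{c/4,1\}E$. Hence
\begin{equation}\label{e:en}
X(p)\le C\int_Be^{ps}dz .
\end{equation}

\emph{Step 2: The set $B$.} Let $\tilde u=u$ where $k=a$, and
$\tilde u=a$ elsewhere. Then $B\subset\{\tilde u>a^+\}\cup\{u>b^+\}$, and
both $(\tilde u-a)^+$ and $(u-b)^+$ are at most $E$. The difference
$Q_v-Q_{v'}$ equals $Z(\tilde u;v,v')$ for $a\le v\le v'\le a^+$, and it
equals $Z(u;v,v')$ for $b\le v\le v'\le b^+$. Apply Lemma~\ref{l:sob} to
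$\tilde u$ on $[a,a^+]$ and to $u$ on $[b,b^+]$; the second application
is not needed if $b^+=1$. By \eqref{e:tv},
\[
\int_B\psi_p^\beta\,dz\le2\eta X(\beta p)+C_\eta\big(pX(p)\big)^\beta .
\]
Now use \eqref{e:en} with exponent $\beta p$, together with
$e^{\beta ps}\le2^\beta(1+\psi_p^\beta)$ on $\Omega$. For $\eta$ small,
independently of $p$, the term $X(\beta p)$ can be absorbed. Thus
$Y=1+X$ satisfies
\[
Y(\beta p)\le\big(CpY(p)\big)^\beta\qquad(p\ge1).
\]

\emph{Step 3: Iteration.} Take logarithms and iterate along the exponents
$\beta^np$. This gives
\[
\limsup_{n\to\infty}\frac{\log Y(\beta^np)}{\beta^np}
\le\frac{\log Y(p)+C'\log(2p)}p .
\]
Fix $p$ such that $1+C'\log(2p)<\lambda p$. By (3), $Y(p)\le2$ if
$\vartheta$ is small. The right side is then less than $\lambda$. If $E$
were positive on a subset of $\Omega\cap\{s>\lambda\}$ of positive
measure, the left side would be at least $\lambda$.
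\end{proof}

\begin{corollary}\label{c:trap}
For every $R\ge1$ there are $T,\vartheta>0$ with the following property.
Let $u$ be a Kruzhkov solution on $\bb R^d$ with $u(0)=\bar u$ for
$|x_1|\ge R$ and $\|u(0)-\bar u\|_*\le\vartheta$. Then $a\le u(T)\le b$,
and $u(T)=\bar u$ for $|x_1|\ge1/2$.
\end{corollary}
\begin{proof}
Let $T=4(R+1)/c$. By the local contraction,
$\|u(t)-\bar u\|_*\le C\vartheta$ for $t\le T+1$. Apply
Lemma~\ref{l:ext} with $k\equiv a$ and $\lambda=1/2$. The choice
$E=(u-a)^-$, $s=ct/4-R-x_1$ gives $u(T)\ge a$ for $x_1<1/2$. The choice
$E=(u-a)^+$, $s=\min\{ct/4-R-x_1,-x_1\}$ gives $u(T)\le a$ for
$x_1<-1/2$. In the same way, with $k\equiv b$, we get $u(T)\le b$ for
$x_1>-1/2$ and $u(T)\ge b$ for $x_1>1/2$.
\end{proof}

\subsection{Blocking the flux}
We create non-entropic jumps by modifying the flux in a layer of
vanishing thickness. This is a continuum analogue of slowing down a bond
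in the exclusion process, and it is close to the flux constraints of
\cite{CG}. We shall use the following fact twice.

\begin{remark}\label{r:glue}
Let $Y,Y'$ be bounded fields with nonpositive divergence in an open set,
and suppose that $Y\cdot\nu=Y'\cdot\nu$ there, for a fixed vector
$\nu\neq0$. Then the field equal to $Y$ on one side of a hyperplane
normal to $\nu$, and to $Y'$ on the other, has nonpositive divergence.
\end{remark}
Indeed, this is clear for $\chi Y+(1-\chi)Y'$, where $\chi$ is a smooth
function of $z\cdot\nu$ with values in $[0,1]$. Let $\chi$ tend to a step
function.

Put $g=f\id_{[a,b]}$ and $x_*=(b-m)/(b-a)$. Let $u_*\in U$ equal $a$ for
$0<x_1<x_*$ and $b$ for $x_*<x_1<1$. Its mean is $m$.

\begin{lemma}\label{l:wall}
To each $u_i\in U$ one can associate a weak solution
$u=\mc Su_i\in C([0,\infty);L_1(\bb T^d))$, with $u(0)=u_i$, in such a
way that:
\begin{itemize}
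\item[(a)] on $(0,T)\times\bb T^d$ we have $\|\varrho_u^+(v)\|\le Tg_1(v)$;
\item[(b)] with $k=P\bar u$, the periodic lift of $u$ satisfies
$\Dv Q^+(u,k\vee v)\le0$ and $\Dv Q^-(u,k\wedge v)\le0$ in
$\{t>0,\ |x_1|<1\}$, for every $v$;
\item[(c)] $\|u(t)-u_*\|_{L_1}\le\|u_i-m\|_{L_1}$ for $t\ge1/c$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta_n(x_1)$ be smooth and periodic, equal to $1$ near $0$,
supported in $|x_1|<1/n$ modulo $1$, and monotone on each side of $0$.
Let $u_n$ be the Kruzhkov solution with flux $A_n=f-\theta_ng$ and datum
$u_i$.

\emph{Step 1: Compactness.} Let $u_i$ be smooth. Then
$\|\dv[A_n(x,u_i)]\|_{L_1}$ is bounded in $n$, and $A_n$ does not depend
on $(t,x')$. Hence the $u_n$ are equi-Lipschitz in time with values in
$L_1$, and have bounded variation in $x'$, uniformly in $n$. Away from
$x_1=0$, the distributions $\Dv Q^+(u_n,v)$ are eventually nonpositive,
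and thus locally bounded in measures. It follows that $f_1(u_n\vee v)$ is
bounded in $BV_{\rm loc}$ there.

Along a subsequence, these functions converge a.e.\ for all rational $v$.
Since $f_1$ is constant on no interval, the maps $f_1(\cdot\vee v)$
separate points. So $u_n$ converges a.e., and hence in $C([0,T];L_1)$ for
every $T$. By a diagonal argument and the $L_1$ contraction, a single
subsequence converges for every $u_i\in U$. Call the limit $\mc Su_i$. It
is a weak solution to \eqref{e:cl}, because $\theta_n\to0$ in $L_1$. The
map $\mc S$ is an $L_1$ contraction.

\emph{Step 2: Proof of (a) and (b).} By \eqref{e:kr},
\[
\Dv Q^\pm_{A_n}(u_n,v)\le(\theta_n')^\pm g_1(v).
\]
Since $\int_0^1(\theta_n')^+dx_1=1$, this gives (a). Let $v\in[a,b]$. The
field $Q^+_{A_n}(u_n,b)$ has nonpositive divergence everywhere. The field
$Q^+_{A_n}(u_n,v)$ has nonpositive divergence near $x_1=0$ and in
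$0<x_1<1-1/n$. Where $\theta_n=1$, the flux $A_n$ vanishes on $[a,b]$, so
the two fields have the same spatial components. Remark~\ref{r:glue} and
the limit $n\to\infty$ give the first inequality in (b). The case $v<a$
is the same as $v=a$, and the case $v>b$ follows from (a). The second
inequality is symmetric.

\emph{Step 3: Proof of (c).} By contraction, it suffices to treat
$u_i\equiv m$. Then $u_n$ depends only on $(t,x_1)$ and takes values in
$[a,b]$, and its flux vanishes near $x_1\in\bb Z$. Extend the restriction
of $u$ to $0<x_1<1$ by $a$ on the left and by $b$ on the right. The
extension is thus a weak solution on the line. By (b), used near $x_1=0$
and near $x_1=1$, it is a Kruzhkov solution. Apply Lemma~\ref{l:1d}.
\end{proof}

\subsection{Flattening the shock}
In this subsection $d\ge2$. We work on the cylinders
$\mc C_N=\bb R\times(\bb R/N\bb Z)^{d-1}$, where $N$ is a positive
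integer, and no constant depends on $N$. To lighten the formulas, we make
an affine change of the unknown so that $a=0$ and $b=1$. The lower bound
in \eqref{e:states} is unchanged.

A function is \emph{polyhedral} if it is constant on each cell of a
finite polyhedral partition. For a subset $\Sigma$ of space-time, let
$|\Sigma|_*$ be the supremum over $y$ of
$\mc H^d(\Sigma\cap\{x'\in y+[0,1]^{d-1}\})$. The next lemma shows that
an exact solution, starting from an arbitrary datum, can follow a
polyhedral path.

\begin{lemma}\label{l:shadow}
Let $J\subset I$ be a compact interval. Let
$\hat u:(0,T)\times\mc C_N\to J$ be polyhedral, with jump set $\Sigma$.
Let $\Sigma'$ be the union of the faces on which the Rankine--Hugoniot
condition fails. Let $u_i:\mc C_N\to J$, and suppose that $u_i$ and
$\hat u$ equal $\bar u$ for $|x_1|\ge R$. Then there is a weak solution
$u\in C([0,T];L_{1,\rm loc})$ with $u(0)=u_i$, equal to $\bar u$ for
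$|x_1|\ge R+Lt$, such that
\begin{gather*}
\|\varrho_u^+(v)\|\le C\,\mc H^d(\Sigma)\,\id_J(v),\\
\|u(t)-\hat u(t-)\|_*\le C(1+T)^{d-1}
\big(\|u_i-\hat u(0+)\|_*+|\Sigma'|_*\big)\qquad(0<t\le T).
\end{gather*}
The constant $C$ depends only on $d$, $L$ and $J$.
\end{lemma}
\begin{proof}
Let $\Sigma_j$ be the relatively open faces on which the
Rankine--Hugoniot condition holds, with normals $\nu_j$ and traces
$p_j<p_j'$. Let $g_j$ vanish outside $[p_j,p_j']$, and let $f+g_j$ be the
chord of $f$ on that interval.

Exhaust $\Sigma_j$ by compact polytopes $K_j^n$. Choose smooth cutoffs
$0\le\theta_j^n\le1$, equal to $1$ near $K_j^n$, each the product of a
tangential cutoff and a very thin normal one. We can arrange that their
supports are disjoint, meet $\Sigma$ only in $\Sigma_j$, and have
vanishing measure as $n\to\infty$. We can also arrange that
$\int|\nabla_z\theta_j^n|\,dz\le3\mc H^d(\Sigma_j)$. Let $u_n$ be the
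Kruzhkov solution with datum $u_i$ and flux
$A_n=f+\sum_j\theta_j^ng_j$. It takes values in $J$.

By \eqref{e:kr} and Lemma~\ref{l:comp}, a subsequence converges in
$L_{1,\rm loc}$, and weakly at each time. The limit $u$ is a weak
solution to \eqref{e:cl} and satisfies the first estimate. It is strongly
continuous by Theorem~\ref{t:trace}.

Let $Y_n=(Q^+_{A_n}+Q^-_{A_n})(u_n,\hat u)$. Off $\Sigma$, the function
$\hat u$ is locally a constant $v$, and $\theta_j^ng_j(v)=0$ there. So
$\Dv Y_n\le0$ off $\Sigma$. Near $K_j^n$, the function
$v\mapsto(v,A_n(z,v))\cdot\nu_j$ is constant on $[p_j,p_j']$, by the
Rankine--Hugoniot condition. The fields corresponding to the constants
$p_j$ and $p_j'$ thus have the same normal component, and
$\Dv Y_n\le0$ near $K_j^n$ by Remark~\ref{r:glue}. Since $Y_n$ is
bounded, cutting off the rest of $\Sigma$ gives
\[
\Dv Y_n\le C\,\mc H^d|_{\Sigma\setminus\bigcup_jK_j^n}.
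\]
The time component of $Y_n$ is $|u_n-\hat u|$, and its spatial part is at
most $L|u_n-\hat u|$ in norm. Integrate over domains of dependence and
let $n\to\infty$. This yields the second estimate, and the equality
$u=\bar u$ for $|x_1|\ge R+Lt$.
\end{proof}

Since $f_1'(1)<0$, we can fix $v_0\in(1,2)\cap I$ with $f_1(v_0)<0$. By
genuine nonlinearity, we can fix $v_1,\dots,v_d\in(0,1)$ such that the
vectors $f(v_j)$ form a basis of $\bb R^d$. Put
\[
\xi_j=f(v_j)/|f_1(v_j)|\qquad(0\le j\le d).
\]
The first component of $\xi_0$ is $-1$, and that of the other $\xi_j$ is
$+1$. The state $v_j$ will carry mass forward along $\xi_j$. We now show
that $d+1$ such transports flatten a perturbed shock.

\begin{lemma}\label{l:chain}
For every $C_0$ there are an integer $R$ and a constant $C$ with the
following property. Let $w_0:\mc C_N\to[0,1]$ satisfy $w_0-\bar u=\dv F$,
where $F$ is supported in $|x_1|\le2$ and $\|F\|_*\le C_0$. Then there
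are $w_1,\dots,w_{d+1}:\mc C_N\to[0,1]$, with $w_{d+1}=\bar u$, and
bounded functions $\Psi_0,\dots,\Psi_d$ vanishing for $|x_1|\ge R$, such
that
\[
w_j-w_{j+1}=\xi_j\cdot\nabla\Psi_j,\qquad\Psi_j\ge\frac{(R-|x_1|)^+}{4d}.
\]
Moreover
$\|\nabla'w_j\|_{L_\infty}\le C(\|\nabla'w_0\|_{L_\infty}+\|\nabla'F\|_*)$.
\end{lemma}
\begin{proof}
Let $e=w_0-\bar u$, and write $F=\sum_{j=1}^dF_j\xi_j$. For
$1\le j\le d$ put
\[
A_j\varphi=\int_0^1\varphi(\cdot+\tau\xi_j)\,d\tau,\qquad
B_j\varphi=-\int_0^1(1-\tau)\varphi(\cdot+\tau\xi_j)\,d\tau .
\]
Then $\xi_j\cdot\nabla B_j\varphi=\varphi-A_j\varphi$ and
$\xi_j\cdot\nabla A_j\varphi=\varphi(\cdot+\xi_j)-\varphi$. The operator
$A=A_1\cdots A_d$ averages over a parallelepiped, so
$\|A\varphi\|_{L_\infty}\le C\|\varphi\|_*$. From
$e=(1-A)(e+Ae)+\dv A^2F$ we obtain
\[
e=\sum_{j=1}^d\xi_j\cdot\nabla q_j,\qquad
q_j=B_jA_{j-1}\cdots A_1(e+Ae)+A^2F_j .
\]
The functions $q_j$ and $\xi_j\cdot\nabla q_j$ are bounded by a constant,
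and vanish for $|x_1|\ge2+2d$.

Let $\mc M\varphi=\frac1{2K}\int_{-K}^K\varphi(\cdot+\tau\xi_0)\,d\tau$,
and $p_j=\mc Mq_j$ for $1\le j\le d$. Choose $K$ so large that
$|p_j|+|\xi_j\cdot\nabla p_j|\le1/(2d^2)$. The functions $e$ and $\mc Me$
have equal integrals on lines parallel to $\xi_0$. Hence
$e-\mc Me=\xi_0\cdot\nabla p_0$, with $|p_0|\le8$. All of $p_0,\dots,p_d$
vanish for $|x_1|\ge K+2+2d$.

Take an integer $R\ge K+2d+34$, and let $\Theta=\frac12(R-|x_1|)^+$.
Define $\Psi_0=\Theta+p_0$, and $\Psi_j=\Theta/d+p_j$ for $j\ge1$. Since
$\Theta\ge16$ on the supports of the $p_j$, the lower bound on $\Psi_j$
holds. The resulting profiles are
\[
w_{j+1}=\bar u+\Big(1-\frac jd\Big)\Theta'+\sum_{i>j}\xi_i\cdot\nabla p_i
\qquad(0\le j\le d).
\]
For $j<d$ and $|x_1|<R$, the first two terms add up to a number in
$[\frac1{2d},1-\frac1{2d}]$, and the last sum is at most $\frac1{2d}$ in
modulus. So the profiles take values in $[0,1]$. Finally,
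$\xi_i\cdot\nabla p_i$ depends linearly on $(e,F)$, through operators
which commute with $\nabla'$. This gives the last estimate.
\end{proof}

Let $\mc A_N$ be the set of profiles $w:\mc C_N\to[0,1]$ which equal
$\bar u$ for $|x_1|\ge1$, and for which there is an $N$-periodic field
$F'$ on $\bb R^{d-1}$ with
\[
\int_{\bb R}(w-\bar u)\,dx_1=\dv'F',\qquad
\sup_y\int_{y+[0,1]^{d-1}}|F'|\,dx'\le1 .
\]

\begin{lemma}\label{l:step}
There are $\bar T,\bar R,\bar C$ with the following property. For every
$N$ and $u_i\in\mc A_N$, there is a weak solution
$u\in C([0,\bar T];L_{1,\rm loc}(\mc C_N))$ with $u(0)=u_i$, equal to
$\bar u$ for $|x_1|\ge\bar R$, such that
\[
\|\varrho_u^+(v)\|\le\bar CN^{d-1}\id_{[0,v_0]}(v),\qquad
u(\bar T,\cdot/2)\in\mc A_{2N}.
\]
\end{lemma}

The construction involves an accuracy $\vartheta\in(0,1)$. Its cost may
blow up as $\vartheta\to0$, but its duration and its width stay bounded.
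This is what allows us to choose $\vartheta$ at the end.

\begin{proof}
Below, $C$ does not depend on $\vartheta$, nor on the parameters $r$ and
$M$.

\emph{Step 1: Regularization.} For $t\le1$, let $u$ be the Kruzhkov
solution. By comparison with translates of $\bar u$, it takes values in
$[0,1]$ and equals $\bar u$ for $|x_1|\ge1$. Put
$G=\int(u_i-\bar u)\,dx_1=\dv'F'$ and $\pi=\frac12\id_{[-1,1]}(x_1)$.
Then $u(1)-\bar u$ is the divergence of the field
\[
\Big(\int_{-\infty}^{x_1}(u_i-\bar u-\pi G),\ \pi F'\Big)-\int_0^1f(u)\,dt .
\]
This field is supported in $|x_1|\le1$, and its norm $\|\cdot\|_*$ is at
most $C$.

By Lemma~\ref{l:comp} and the local contraction, the values at time $1$
of all Kruzhkov solutions on $\bb R^d$ with range in $[0,1]$ form a
precompact subset of $L_{1,\rm loc}$. This set is translation invariant.
Let $\zeta_r$ be a radial mollifier supported in the ball of radius $r$.
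There is thus $r\le\vartheta$, depending only on $\vartheta$, such that
$w_0=\zeta_r*u(1)$ satisfies $\|u(1)-w_0\|_*\le\vartheta$. Moreover
$u(1)-w_0=\dv F_r$, where
\[
F_r(x)=\int\zeta_r(y)\,y\int_0^1u(1,x-\tau y)\,d\tau\,dy
\]
is bounded by $r$ and vanishes for $|x_1|\ge2$.

The function $\zeta_r*\bar u-\bar u$ is the derivative of a bounded
function of $x_1$ supported in $[-1,1]$. Hence Lemma~\ref{l:chain}
applies to $w_0$, with $C_0$, and therefore $R$, independent of
$\vartheta$. The resulting profiles satisfy $|\nabla'w_j|\le C/r$.

\emph{Step 2: A polyhedral path.} Let $M$ be a large integer. Divide
$\mc C_N$ into the cells of the grid with mesh $M^{-2}$ in the direction
$x_1$, and mesh $M^{-1}$ in the other directions. On each cell, let
$\chi_j$ be $0$ to the left and $1$ to the right of a plane
$x_1={\rm const}$, chosen so that $\chi_j$ and $w_j$ have the same
average on the cell. Then $\chi_{d+1}=\bar u$, and every $\chi_j$ equals
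$\bar u$ for $|x_1|\ge R$.

A line parallel to one of the $\xi_i$ crosses $2RM^2$ layers of cells in
$|x_1|<R$. It passes from one cell to another inside at most $CM$ of
these layers. In every other layer, the integrals of $\chi_j$ and $w_j$
along the line differ by at most $CM^{-3}/r$. Thus there is
$\epsilon=C/(rM)$ such that, on almost every such line,
\begin{equation}\label{e:lines}
\Big|\int_{\tau_1}^{\tau_2}(\chi_j-w_j)(x+\tau\xi_i)\,d\tau\Big|\le\frac\epsilon2
\qquad\text{for all }\tau_1,\tau_2 .
\end{equation}
We fix $M$ so that $\epsilon\le\vartheta$.

The path $\hat u$ starts from the cell averages of $w_0$, so that
$\|u(1)-\hat u(0+)\|_*\le C\vartheta$. Its preliminary stage lasts a time
$M^{-2}/c$ and leads to $\chi_0$. In a cell with average $v\in(0,1)$, a
jump from $0$ to $v$ leaves the left face with speed $f_1(v)/v$. A jump
from $v$ to $1$ leaves the right face with speed $-f_1(v)/(1-v)$. They
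meet on the jump plane of $\chi_0$, at time
$M^{-2}v(1-v)/f_1(v)\le M^{-2}/c$, and then stay at rest. The
Rankine--Hugoniot condition can fail only on the lateral faces of the
cells. These contribute at most $C/M$ to $|\Sigma'|_*$.

There follow $d+1$ stages, indexed by $j=0,\dots,d$. In stage $j$, let
$\phi$ and $\phi'$ be the primitives of $\chi_j$ and $\chi_{j+1}$ along
$\xi_j$ which vanish on $x_1=-R$. They are piecewise affine, and bounded
by $2R$ on $|x_1|\le R$. By \eqref{e:lines},
$|\phi-\phi'-\Psi_j|\le\epsilon$. For $0\le t\le T_j=8R/|f_1(v_j)|$, set
\begin{gather*}
\ell(t,x)=v_j\,\xi_{j,1}\,x_1+4R-|f_1(v_j)|\,t,\\
\Phi=\min\big\{\phi,\max\{\phi'+\epsilon,\ell\}\big\},\qquad
\hat u=\xi_j\cdot\nabla\Phi .
\end{gather*}
The function $\Phi$ is Lipschitz in $t$ and along $\xi_j$. Almost
everywhere, the pair $(\hat u,-\Phi_t)$ is $(0,0)$, $(1,0)$ or
$(v_j,|f_1(v_j)|)$. In each case $f(\hat u)=-\Phi_t\,\xi_j$. Hence
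$\hat u$ is a polyhedral weak solution.

For $|x_1|\ge R$ we have $\phi\le\phi'+\epsilon$, so $\Phi=\phi$ and
$\hat u=\bar u$ there. For $|x_1|\le R$ we have $\ell(0)\ge2R$ and
$\ell(T_j)\le-2R$. Therefore
\[
\Phi(0)=\phi,\qquad\Phi(T_j)=\min\{\phi,\phi'+\epsilon\}.
\]
The stage starts at $\chi_j$. It ends at $\chi_{j+1}$, except where
$|x_1|<R$ and $\Psi_j\le2\epsilon$. This exceptional set lies in
$R-8d\epsilon\le|x_1|<R$. The jump in time between consecutive stages
thus contributes at most $C\epsilon$ to $|\Sigma'|_*$. Also,
\[
\int_0^{T_j}f(\hat u)\,dt=(\phi-\phi'-\epsilon)^+\xi_j ,
\]
which differs from $\Psi_j\xi_j$ by at most $C\epsilon$.

In summary, the duration of the whole path is at most
$T'=1/c+\sum_jT_j$. Its final value is within $C\vartheta$ of $\bar u$ in
the norm $\|\cdot\|_*$, and
\begin{equation}\label{e:ideal}
|\Sigma'|_*+\Big\|\int f(\hat u)\,dt-\sum_{j=0}^d\Psi_j\xi_j\Big\|_*\le C\vartheta .
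\end{equation}
Above each unit cube in $x'$, the jump set lies in a number of
hyperplanes which is bounded in terms of $M$. So
$\mc H^d(\Sigma)\le C_MN^{d-1}$.

\emph{Step 3: The exact solution.} Continue $u$ from $u(1)$ by
Lemma~\ref{l:shadow}, with $J=[0,v_0]$. At the end of this phase,
$u=\bar u$ for $|x_1|\ge R+LT'$, and $\|u-\bar u\|_*\le C\vartheta$. The
width $R+LT'$ does not depend on $\vartheta$, so Corollary~\ref{c:trap}
applies when $\vartheta$ is small. Continue $u$ as a Kruzhkov solution
for the time given there, and call $\bar T$ the final time. Then
$u(\bar T)$ takes values in $[0,1]$, and equals $\bar u$ for
$|x_1|\ge1/2$.

It remains to check the condition on $F'$. We have
\[
u(\bar T)-\bar u=\dv\Big[F_r+\sum_{j=0}^d\Psi_j\xi_j-\int_1^{\bar T}f(u)\,dt\Big].
\]
While $u$ follows $\hat u$, we have
$\|f(u)-f(\hat u)\|_*\le C\vartheta$. Afterwards
$\|f(u)\|_*\le C\vartheta$, because $f(\bar u)=0$. By \eqref{e:ideal},
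the field in brackets has norm $\|\cdot\|_*$ at most $C\vartheta$. Its
support is bounded in $x_1$. Integrate in $x_1$ and dilate by the factor
$2$. This shows that $u(\bar T,\cdot/2)\in\mc A_{2N}$ if $\vartheta$ is
small. Fixing $\vartheta$ fixes $r$ and $M$, and hence $\bar C$.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Lemma~\ref{l:key}]
Let $C_*$ bound $D/\sigma$ on a fixed neighborhood of $m$. Take $\delta$
so small that $[m-\delta,m+\delta]$ lies in this neighborhood and
$576\,C_*\delta^2\le\gamma/2$. By Lemma~\ref{l:wall}-(a) and
\eqref{e:states}, the paths $\mc Su_i$ cost at most $48C_*c\delta^2$ per
unit time. The same is true of a stationary jump from $b$ to $a$ along
$x_1=0$, whose production at level $v$ is $g_1(v)$ per unit time. We
shall use these two for a total time of at most $12/c$, at a total cost
of at most $\gamma/2$. Let $N$ be a large integer and $\lambda=1/N$. The
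number $\vartheta$ is chosen after $N$.

\emph{Step 1: Separation into two layers.} Follow $u=\mc Su_i$ up to time
$9/c$. Move the origin of time to $1/c$, and apply both statements of
Lemma~\ref{l:ext} to $\mc Su_i$, with $T=8/c$, $k=P\bar u$ and
\[
s=\min\Big\{\frac{ct}4-|x_1|,\ 1-\frac{x_1}{x_*},\ 1+\frac{x_1}{1-x_*}\Big\}.
\]
This function is adapted to $k$, and $s(0,\cdot)\le0$. On $\{s>0\}$ we
have $x_*-1<x_1<x_*$, so $k=u_*$ there. Assumptions (1) and (3) thus
follow from Lemma~\ref{l:wall}-(b) and (c), if $\vartheta$ is small. We
conclude that $u(9/c)=u_*$ outside the layer $|x_1-x_*|\le\lambda$.

\emph{Step 2: Passing to the cylinder.} Extend the restriction of
$u(9/c)$ to $0<x_1<1$ by $a$ on the left and by $b$ on the right.
Translate $x_*$ to the origin, and dilate space and time by $N$. We get a
profile $w$ on $\mc C_N$, or on $\bb R$ if $d=1$. It equals $\bar u$ for
$|x_1|\ge1$, and
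\[
\int(w-\bar u)\,dx=0,\qquad\|w-\bar u\|_{L_1}\le N^d\vartheta .
\]
For small $\vartheta$, Corollary~\ref{c:trap} applies with $R=1$. The
Kruzhkov evolution then leads to a profile with the same properties, and
with values in $[a,b]$. In the original variables this takes a time
$O(\lambda)$.

In this step and the next, the solution differs from the shock only
within a distance $O(\lambda)$ of $x_1=x_*$. For large $N$, it therefore
defines a weak solution on $\bb T^d$, with a stationary jump from $b$ to
$a$ at $x_1=0$.

\emph{Step 3: Reaching $u_*$.} If $d=1$, Lemma~\ref{l:1d} shows that the
Kruzhkov evolution on the line leads to $u_*$ within a further time
$1/c$.

Let $d\ge2$, and call $w$ again the profile obtained in Step 2. The
function $G=\int(w-\bar u)\,dx_1$ has mean zero. The gradient of the
Green function of the torus is integrable, so $G=\dv'F'$ with
$\|F'\|_{L_1}\le C_N\vartheta$. Thus $w\in\mc A_N$ for small $\vartheta$.
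Apply Lemma~\ref{l:step} successively on
$\mc C_N,\mc C_{2N},\mc C_{4N},\dots$, and put $\lambda_n=2^{-n}\lambda$.
In the original variables, the $n$-th piece lasts a time
$\bar T\lambda_n$, and equals $u_*$ for $|x_1-x_*|\ge\bar R\lambda_n$.
Apart from the jump at $x_1=0$, its positive entropy production at each
level is at most
\[
C\lambda_n^{-(d-1)}\lambda_n^{d}=C\lambda_n ,
\]
and it vanishes outside a fixed compact set of levels in $(-1,1)$. The
concatenated path has duration $2\bar T\lambda$, and converges to $u_*$
in $L_1$ at the final time. By Remark~\ref{r:add}, it is an
entropy-measure solution. Its cost, apart from the jump at $x_1=0$, is at
most $C\lambda$.

We choose $N$ so that this cost is at most $\gamma/2$, and so that Steps
2 and 3 together last at most $2/c$.

\emph{Step 4: Return to $m$.} By Lemma~\ref{l:wall}-(c), the path
$\mc Sm$ joins $m$ to $u_*$ in time $1/c$. Its reversal joins $Pu_*$ to
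$m$, at no greater cost by Lemma~\ref{l:rev}. Since $Pu_*$ is a translate
of $u_*$, a translate of the reversed path completes the construction. By
Remark~\ref{r:add}, the total cost is at most $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}-(iii)]
The choice $\varphi\equiv1$ gives $V^{JV}(m,\cdot)\ge W_m$. Since $h_m$
is bounded and $|Q^\pm(u,v)|\le(1+L)(u-v)^\pm$, the integrals in
\[
\big(h_m(u),q_m(u)\big)=\int_m^1h_m''(v)Q^+(u,v)\,dv
+\int_{-1}^mh_m''(v)Q^-(u,v)\,dv
\]
converge absolutely, with a uniform bound. For $u\in\mc E_T$,
\eqref{e:green} shows that the expression maximized in $H_T^{JV}(u)$ is
$\int h_m''(v)\int\varphi\,d\varrho_u(v)\,dv$. This is at most $H_T(u)$.
Hence $V^{JV}\le V$, and (ii) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}-(iv)]
In the first case we may assume that $k\cdot f=0$ on
$[m-2\delta,m+2\delta]\subset(-1,1)$. Let $\varphi(x)=\cos(2\pi k\cdot x)$
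and $u_f=m+\lambda\varphi$, with $0<\lambda<\delta$. Let $u\in\mc E_T$
join $m$ to $u_f$, and let $y\in(\delta,2\delta)$. Then
\[
f(u)\cdot\nabla\varphi=\big[Q^+(u,m+y)-Q^-(u,m-y)\big]\cdot\nabla_z\varphi .
\]
For these two fields the boundary terms in \eqref{e:green} vanish. In
particular, the measures $\varrho_u(m\pm y)$ have total mass zero.
Therefore
\begin{align*}
\frac\lambda2=\int f(u)\cdot\nabla\varphi\,dz
&=\int\varphi\,d\varrho_u(m-y)-\int\varphi\,d\varrho_u(m+y)\\
&\le2\|\varrho_u^+(m-y)\|+2\|\varrho_u^+(m+y)\| .
\end{align*}
Integrating in $y$, we get
$V(m,u_f)\ge\frac14\lambda\delta\inf(D/\sigma)$. On the other hand
$W_m(u_f)=O(\lambda^2)$, so it suffices to take $\lambda$ small.

In the second case we may assume that $\xi\cdot f\equiv0$. If a weak
solution joins $m$ to $u_f$, then $u_f-m$ is the divergence of a bounded
field orthogonal to $\xi$. The Fourier coefficient of $u_f$ at $k\ne0$ is
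then $O(\operatorname{dist}(k,\bb R\xi))$. By Dirichlet's approximation
theorem, there are $k_n\in\bb Z^d\setminus\{0\}$ with $|k_n|$ strictly
increasing and $\operatorname{dist}(k_n,\bb R\xi)\le4^{-n}$. For small
$\lambda>0$, the profile
\[
u_f=m+\lambda\sum_{n\ge1}2^{-n}\cos(2\pi k_n\cdot x)
\]
has $W_m(u_f)<\infty$ and $V(m,u_f)=+\infty$.
\end{proof}

\end{document}
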